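\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newenvironment{facts}[1]
 {\begin{enumerate}\renewcommand{\theenumi}{#1\arabic{enumi}}}
 {\end{enumerate}}
\newcommand{\tref}[1]{(\ref{#1})}

\begin{document}

\begin{center}{\bfseries Area in the Algebra of Strand Splitting.\\
The Dehn Functions of the Ribbon and Braided Thompson Groups\footnote{AMS
Classification (2020): primary 20F65, secondary 20F05, 20F36, 57K20}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3pt}

\section{Introduction}

In \cite{brin1} and \cite{brin2}, Brin constructs a braided version
$BV$ of Thompson's group $V$ and finds finite presentations for it.
(See also the independent work of Dehornoy \cite{deh}.) He shows that
his relations suffice by giving a procedure that reduces every word
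representing the identity to the empty word. He does not estimate how
many relations are needed. Here we estimate that number, both for $BV$
and for its framed version $RV$, whose strands are ribbons that can be
given full twists. The group $RV$ consists of the asymptotically rigid
mapping classes of a disk minus a Cantor set \cite{sw2}. It is the
counterpart for the disk of the universal mapping class group of genus
zero of Funar and Kapoudjian \cite{fk1}.

We prove that \emph{the Dehn function of $RV$ lies between $n^2$ and
$n^2(\log n)^3$}, and that \emph{the Dehn function of $BV$ is at most
$n^4(\log n)^3$}. These are Theorems \ref{RVThm} and \ref{BVThm}. The
first determines the isoperimetric exponent of $RV$. For $BV$ we do not
determine the exponent, and the best lower bound we have is $n^2$.

Both groups are of type $F_\infty$ (see \cite{bfmwz, thu, sw1}), and
the word metric of $BV$ is estimated in \cite{bc}, but we know of no
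earlier polynomial bound for the Dehn function of either. Among the
unbraided groups, $F$ and $T$ have quadratic Dehn function by work of
Guba \cite{guba} and Migliorini \cite{mig}, and Lorrain \cite{lor}
bounds the Dehn function of $V$ by $n^6$. Weis \cite{weis} gives
polynomial bounds for the filling functions of the Higman--Thompson
groups by using actions on cube complexes with finite stabilizers. For
our groups the stabilizers are braid groups. Each of these satisfies a
quadratic isoperimetric inequality \cite{mosher}, but with a constant
that depends on the number of strands, and a word of length $n$ can
involve on the order of $n$ strands. Our main task is to obtain an
inequality that is uniform in the number of strands.

To do so we count a crossing or a twist of entire cables as one step.
A related way of measuring braids is used by Dynnikov and Wiest
\cite{dw}. We contract loops by combing triangulations along arcs. This
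procedure is due to Mosher \cite{mosher} (see also Hatcher
\cite{hatcher}), and it was applied to Thompson-like groups in
\cite{fk2}. That it preserves adjacency of triangulations is used by
Disarlo and Parlier \cite{dp}. We group its flips into runs, as Zorich
\cite{zorich} does for interval exchanges. The new points are that the
number of runs, corrected for spiraling, changes by at most 5 when the
triangulation is flipped, and that a spanning tree carried along by the
combing moves in cables. We pass from cables back to words with the
randomized search trees of Seidel and Aragon \cite{sa}.

Section \ref{GroupsSec} collects the definitions and the facts that we
quote. Section \ref{CablesSec} reduces the problem to one about cabled
braids, Section \ref{CombSec} solves that problem, and Section
\ref{MainSec} contains the theorems.

\section{The groups and their graphs}\label{GroupsSec}

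\subsection{The groups $RV$ and $BV$}

Let $S_m$ be a disk with $m\ge1$ holes in a row. Its boundary circles
are parametrized, so each carries a \emph{marked point}: $z_0$ on the
outer circle and $z_1,\dots,z_m$ on the holes. The \emph{framed braid
group} $RB_m$ consists of the isotopy classes of homeomorphisms of
$S_m$ that fix the outer circle pointwise and permute the other circles,
respecting the parametrizations. We compose from left to right. We have
$RB_m=\mathbf Z^m\rtimes B_m$, where $\mathbf Z^m$ is generated by the
full twists of the individual ribbons and $B_m$ consists of the braids
whose ribbons lie flat. Gluing copies of $S_{m_1},\dots,S_{m_k}$ into
the holes of $S_k$ extends each $\beta\in RB_k$ to an element of
$RB_{m_1+\dots+m_k}$, called a \emph{cable} of $\beta$.

A \emph{forest} is a finite sequence of finite rooted planar binary
trees. A forest with $m$ roots and $l$ leaves splits $m$ strands into
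$l$ strands. Forests and framed braids generate a groupoid whose objects
are the positive integers, and $RV$ is the group of morphisms from 1 to
1. (In \cite{sw1, sw2} it is called $RV^+_{2,1}$.) Using only the groups
$B_m$ gives a subgroupoid and the subgroup $BV$. We need the following
standard facts, which hold in both groupoids \cite{brin1, brin2, sw1}.
\begin{facts}{G}
\item\label{Form} Every morphism has the form $\Phi\beta\Psi^{-1}$ with
$\Phi$ and $\Psi$ forests and $\beta$ a framed braid. The morphism and
$\Phi$ determine $\beta$ and $\Psi$.
\item\label{Slide} If the forests $\Psi$ and $\Psi'$ put the same tree
at the two ends of each strand of $\beta$, then
$\beta\Psi'=\Psi\hat\beta$, where $\hat\beta$ is the corresponding cable
of $\beta$.
\item\label{FP} The groups $RV$ and $BV$ are finitely presented.
\end{facts}

\subsection{The group $F$}

The elements $AB^{-1}$, where $A$ and $B$ are binary trees with the same
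number of leaves, form Thompson's group $F$. Fix generators $f_0$ and
$f_1$ for it. The first fact below is from \cite{bcs} and the second is
the main theorem of \cite{guba}.
\begin{facts}{F}
\item\label{FLength} If $A$ and $B$ have $k$ carets, then $AB^{-1}$ has
word length $O(k)$.
\item\label{FArea} The Dehn function of $F$ is quadratic.
\end{facts}

\subsection{Area}

The \emph{$r$-area} of a loop in a graph is the least number of cells in
a van Kampen diagram for the loop, where any closed path of length at
most $r$ may bound a cell. We will use one construction repeatedly.
\begin{facts}{A}
\item\label{Ladder} Let $x_0,\dots,x_k$ and $y_0,\dots,y_l$ be sequences
of vertices in which consecutive terms are joined by paths of length at
most $\rho$. Suppose that the sequences can be traversed together, with
one or both advancing by one term at a time, so that the current terms
are always within distance $\rho$. If the ends are joined by paths of
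length at most $\rho$, then the resulting loop has $4\rho$-area at most
$k+l+1$.
\end{facts}
To see this, join the current terms by a shortest path at each stage.

\subsection{The graphs of cables}

We call the following morphisms and their inverses \emph{elementary}.
A \emph{split} divides one strand into two. A \emph{crossing} passes an
interval $I$ of strands over an adjacent interval $J$; it is a cable of
a standard generator of a braid group. A \emph{twist} gives a full turn
to an interval $I$ of strands; it is a cable of the full twist of one
ribbon.

Let $\Gamma$ be the graph whose vertices are the morphisms with source
1, with an edge from $x$ to $x\gamma$ for each elementary $\gamma$. If
$x$ has target $m$, we say that $x$ has $m$ strands. Let $\Gamma^B$ be
the corresponding graph for the subgroupoid, in which twists are not
allowed. Let $\Gamma_N$ be the Cayley graph of $RB_N$ with respect to
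all crossings and twists. It embeds in $\Gamma$ by $\beta\mapsto x\beta$
for any vertex $x$ with $N$ strands.

\section{Reduction to cabled braids}\label{CablesSec}

In this section $G$ is $RV$ or $BV$, and when $G=BV$ the graph $\Gamma$
is to be read as $\Gamma^B$. Fix a finite presentation of $G$, and write
each generator as a product of elementary morphisms. A word $w$ of
length $n\ge2$ that represents the identity then gives a loop of length
$O(n)$ in $\Gamma$. Implied constants may depend on the presentation and
on $r$, but never on $w$ or on a number of strands.

\subsection{From cables to words}

\begin{prop}\label{Transfer}
Fix $r$. If the loop of $w$ has $r$-area at most $K$ in $\Gamma$, then
$w$ has area $O\bigl((K+n)\log^2(K+n)\bigr)$ in $G$.
\end{prop}

We will turn a vertex into a group element by merging its strands along
a shallow binary tree. The trees have to be chosen coherently.

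Each strand of a vertex $x=A\beta\Psi^{-1}$ is the root of a tree of
$\Psi$. The leaves of that tree are joined by $\beta$ to certain leaves
of $A$. The union of the corresponding cylinders of the Cantor set is
the \emph{label} of the strand. It does not depend on how $x$ is
written. The strands of $x$ have distinct labels, and an edge of
$\Gamma$ preserves the label of every strand that it does not split or
merge.

Suppose that the labels are given distinct real priorities. Give each
gap between adjacent strands the priority of the strand on its right.
The \emph{search tree} of an interval of strands is the binary tree
obtained by cutting the interval at its gap of highest priority and
continuing in the two pieces. Let $A_x$ be the search tree of all the
strands of $x$.

\begin{lemma}\label{Search}
(a) Given at most $M$ vertices $x$, each with at most $M$ strands, the
priorities can be chosen so that every $A_x$ has height at most
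$h=4\log_2M+1$.

(b) Suppose that an interval has search tree $A$ of height at most $h$
and is cut into $k$ subintervals. Then their search trees have height at
most $h$. If $A'$ is obtained by attaching them to the leaves of any
binary tree with $k$ leaves, then $A(A')^{-1}$ has length $O(kh)$ in
$F$.
\end{lemma}

\begin{proof}
A gap is an ancestor of a strand exactly when it has higher priority
than all gaps between it and the strand. Choose the priorities
independently and uniformly from $[0,1]$. The $j$-th gap to the left or
right of a given strand is then an ancestor with probability $1/j$, and
these events are independent. Since $\prod_{j<M}(1+1/j)=M$, the expected
value of $2^{\mathrm{depth}}$ is at most $M^2$ for each strand. There
are at most $M^2$ strands to consider, so the probability that one has
depth exceeding $h$ is at most $M^42^{-h}<1$. This proves (a).

The first claim in (b) follows from the description of the ancestors. A
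gap that is neither a cut nor an ancestor of a cut has the same subtree
below it in $A$ and in $A'$. Cancelling these subtrees leaves at most
$kh$ carets, and \tref{FLength} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Transfer}]
Take a diagram with at most $K$ cells. It has $M=O(K+n)$ vertices. It is
connected and has a vertex with one strand, so each vertex has at most
$M$ strands. Choose priorities by Lemma \ref{Search}(a), and send each
vertex $x$ to $xA_x^{-1}\in G$. Below we meet finitely many elements of
$G$ and finitely many relations, independent of $w$. We add them, and a
finite presentation of $F$, to the presentation of $G$. Let $C_k$ be a
fixed binary tree with $k$ leaves.

An edge $e$ from $x$ to $y=x\gamma$ divides the strands at each end into
at most four \emph{$e$-blocks}. These are the strands to the left of the
move, those to its right, and the intervals that cross or twist or the
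single strands that take part in a split. Fusing each block into one
strand gives an elementary morphism $\gamma_e$, say from $k$ to $k'$.
Let $A_{x,e}$ be $C_k$ with the search trees of the $e$-blocks attached,
and define $A_{y,e}$ in the same way. Corresponding blocks have the same
labels, and so the same search trees. By \tref{Slide},
\[
s_e=A_{x,e}\,\gamma\,A_{y,e}^{-1}=C_k\,\gamma_e\,C_{k'}^{-1}
\]
is one of finitely many elements of $G$. Label $e$ by $us_eu'$, where
$u$ and $u'$ are shortest words in $F$ for $A_xA_{x,e}^{-1}$ and
$A_{y,e}A_y^{-1}$. These have length $O(h)$.

The vertices on the boundary of the diagram have boundedly many strands.
So each letter of $w$ has been replaced by one of finitely many words
representing it, and the new boundary word is converted to $w$ by $O(n)$
relations. It remains to show that the label of each cell $c$ has area
$O(h^2)$.

An edge $e$ carries each gap inside an $e$-block to a gap at its other
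end. Call a gap at a vertex of $c$ \emph{idle} if it can be carried all
the way around $c$. It then returns to itself, since labels are
preserved. Each edge stops at most three gaps, so at each vertex at most
$3r$ gaps are not idle. They cut the strands into \emph{$c$-blocks},
which subdivide the $e$-blocks compatibly for each edge $e$ of $c$.
Define $A_{x,c}$ from the $c$-blocks as $A_{x,e}$ was defined from the
$e$-blocks. As before, the elements
$s_{e,c}=A_{x,c}\gamma A_{y,c}^{-1}$ come from a finite set. Their
product around $c$ is thus one of finitely many relations.

To compare $s_e$ with $s_{e,c}$, alter $A_{x,e}$ as follows. For each
$e$-block, consisting of say $j$ of the $c$-blocks, replace its search
tree by $C_j$ with the search trees of those $c$-blocks attached. Call
the result $A_{x,e,c}$, and define $A_{y,e,c}$ likewise. Then
$A_{x,e}A_{x,e,c}^{-1}$ is a product of elements of $F$ of length
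$O(h)$, each inserted at a leaf of $C_k$. The same elements, inserted at
the corresponding leaves of $C_{k'}$, give $A_{y,e}A_{y,e,c}^{-1}$.
There are finitely many relations saying that $s_e$ conjugates $f_0$ or
$f_1$ at a leaf to $f_0$ or $f_1$ at the corresponding leaf, and $O(h)$
applications of them move the product across $s_e$. The elements
$A_{x,e,c}A_{x,c}^{-1}$ and $A_{y,e,c}A_{y,c}^{-1}$ come from a finite
set, so
\[
(A_{x,e,c}A_{x,c}^{-1})\,s_{e,c}=s_e\,(A_{y,e,c}A_{y,c}^{-1})
\]
is again one of finitely many relations. What is left of the cell is one
loop of length $O(h)$ in $F$ at each of its vertices. These have area
$O(h^2)$ by \tref{FArea}.
\end{proof}

\subsection{Removing the splits}

Write each generator of $G$, and each inverse of one, in a fixed way as
$E\sigma(E')^{-1}$ with $E$ and $E'$ binary trees. Write each $\sigma$
in a fixed way as a product of crossings and twists, using only
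crossings if $G=BV$. Every cable of $\sigma$ is then a product of the
same number of crossings and twists.

Let $g_t$ be the product of the first $t$ letters of $w$, and let the
$t$-th letter be $E_t\sigma_t(E'_t)^{-1}$. We claim that there are
$N=O(n)$, binary trees $A_0,\dots,A_n$ with $N$ leaves, and elements
$\beta_t\in RB_N$ with $\beta_0=1$ so that
\begin{equation}\label{Expand}
g_t=A_0\beta_tA_t^{-1},\qquad A_{t-1}=E_t\Psi_t,\qquad
A_t=E'_t\Psi'_t,\qquad \beta_t=\beta_{t-1}\hat\sigma_t,
\end{equation}
where $\sigma_t\Psi'_t=\Psi_t\hat\sigma_t$ as in \tref{Slide}. Indeed,
on reaching the $t$-th letter we add to $A_{t-1}$ the boundedly many
carets that it needs in order to contain $E_t$, and we use \tref{Slide}
to split the same strands at all earlier stages. By \tref{Form}, we have
$A_n=A_0$ and $\beta_n=1$. So the $\beta_t$ lie on a loop of length
$O(n)$ in $\Gamma_N$. We call it the \emph{braid loop} of $w$, and we
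place it in $\Gamma$ by $\beta\mapsto A_0\beta$.

\begin{lemma}\label{NoSplits}
In $\Gamma$, the loop of $w$ and the braid loop of $w$ cobound an
annulus with $O(n^2)$ cells of bounded length.
\end{lemma}

\begin{proof}
Use $\beta_t$ to identify the leaves of $A_t$ with those of $A_0$. Each
caret of $A_t$ then determines the set of leaves below it. List all sets
of leaves, with larger sets before smaller ones. The carets of $A_t$
whose sets are among the first $j$ form a rooted subtree $A_t^j$. As $j$
increases, $g_tA_t^j$ follows a path of $N-1$ splits from $g_t$ to
$A_0\beta_t$.

Define $\Psi_t^j$ and $(\Psi'_t)^j$ in the same way. Corresponding
carets of $\Psi_t$ and $\Psi'_t$ have the same sets, so
$g_{t-1}E_t\Psi_t^j$ and $g_tE'_t(\Psi'_t)^j$ differ by a cable of
$\sigma_t$. These two vertices are obtained from $g_{t-1}A_{t-1}^j$ and
$g_tA_t^j$ by adding carets of $E_t$ and $E'_t$, respectively. Hence the
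paths for $t-1$ and $t$ stay a bounded distance apart, and
\tref{Ladder} fills the region between them with $O(N)$ cells.
\end{proof}

\section{Filling the braid loop}\label{CombSec}

This section is devoted to the following.

\begin{prop}\label{Fill}
There is an $r$, independent of $w$ and $N$, so that the braid loop of
$w$ has $r$-area $O(n^2\log n)$ in $\Gamma_N$.
\end{prop}

\subsection{Spanning trees}

A \emph{spanning tree} is a finite tree embedded in $S_N$ that meets the
boundary exactly in the marked points and has only marked points as
leaves. Its regular neighborhood is a disk that meets each boundary
circle in an arc. Two spanning trees are \emph{equivalent} if these
disks are isotopic relative to the marked points. The \emph{standard}
tree consists of straight arcs from $z_0$ to the other marked points.
When surfaces are glued to form a cable, the union of their standard
trees is equivalent to the standard tree.

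The complement of the neighborhood of a spanning tree $Y$ is also a
disk. So there is exactly one $\beta_Y\in RB_N$ that carries $Y$ to a
tree equivalent to the standard one. We write $d(Y,Y')$ for the distance
from $\beta_Y$ to $\beta_{Y'}$ in $\Gamma_N$.

\begin{lemma}\label{Close}
There is an absolute constant $c$ with the following property. If the
spanning tree $Y'$ is obtained from the spanning tree $Y$ by adding an
arc that meets $Y$ only in its endpoints and deleting one edge, then
$d(Y,Y')\le c$.
\end{lemma}

\begin{proof}
The union of $Y$ and the arc has one cycle. Its regular neighborhood $W$
is an annulus that meets each boundary circle of $S_N$ in an arc of
$\partial W$. Cutting $W$ along one cross-cut gives a neighborhood of
$Y$, and cutting along another gives one of $Y'$. The four endpoints of
the cross-cuts and the point $z_0$ divide $\partial W$ into five arcs.

Consider an arc that touches some holes, say $m$ of them. A neighborhood
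of these holes and of the part of the arc that joins them is a copy of
$S_m$. The copies are disjoint. We may isotope $W$ so that it meets each
copy in a neighborhood of the standard tree of that copy, with the
cross-cuts outside all copies. Removing the copies leaves a disk with at
most five holes, containing an annulus with two cross-cuts. The
complement of this annulus consists of two disks, so there are only
finitely many such configurations up to homeomorphism. Therefore
$\beta_Y^{-1}\beta_{Y'}$ is a cable of one of finitely many framed
braids, and so it is a product of boundedly many crossings and twists.
\end{proof}

\subsection{Triangulations}

Triangulations of $S_N$ have the marked points as vertices and are taken
up to isotopy. The boundary circles count as edges. Since all vertices
are on the boundary, the three sides of a triangle are distinct edges.
So every interior edge is the diagonal of a quadrilateral made of two
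distinct triangles, and it can be \emph{flipped} to the other diagonal.

A \emph{pair} $(T,Y)$ consists of a triangulation $T$ and, for each $i$
with $1\le i\le N$, an edge $e_i$ of $T$ from $z_i$ to another marked
point. We require that following these edges always leads to $z_0$. They
form a spanning tree $Y$, and $e_i$ is the \emph{parent edge} of $z_i$.
A \emph{move} takes a pair to a pair, either by flipping an edge that is
not in $Y$ or by changing one parent edge. We call the second kind an
\emph{exchange}. By Lemma \ref{Close}, a sequence of moves gives a path
in $\Gamma_N$ through the elements $\beta_Y$, with at most $c$ edges for
each move.

We will comb toward the following triangulations. Let $A$ be a binary
tree with $N$ leaves. For each vertex $x$ of $A$, let $a_x$ be the loop
at $z_0$ that encloses the holes below $x$ and does not cross the
standard tree. For the root this is the outer circle. For a leaf, $a_x$
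encloses an annulus containing one arc of the standard tree. We
triangulate that annulus with one more arc, in the same way for every
leaf. The resulting triangulation is $U_A$. Each of its interior edges
has an end at $z_0$. A pair with triangulation $U_A$ amounts to a choice
of one of the two arcs in each annulus.

\subsection{Combing along an arc}

Remove the marked points and give $S_N$ a complete hyperbolic metric by
gluing ideal triangles. The universal cover is a convex subset of the
hyperbolic plane, and its ideal vertices are the lifts of the marked
points. Nontrivial deck transformations are hyperbolic and fix no
vertex. We represent arcs by geodesics and write $[p,q]$ for the
geodesic joining two vertices.

Let $a$ be an essential simple arc from $z_0$ to a marked point, and let
$\tilde a$ be its lift starting at a fixed lift $v$ of $z_0$. Let
$(T,Y)$ be a pair with $a\notin T$. Then $\tilde a$ starts into a
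\emph{first triangle} $(v,p,q)$ of the lifted triangulation and crosses
$[p,q]$. Let $(p,q,s)$ be the triangle beyond, and let $e$ be the edge
of $T$ covered by $[p,q]$. A \emph{step} does two things.
\begin{enumerate}
\item[(i)] If $e$ is the parent edge of $z_i$, then exactly one of $p$
and $q$ lifts $z_i$. The side of the first triangle from that vertex to
$v$ gives the new parent edge of $z_i$.
\item[(ii)] The edge $e$ is flipped, so $[p,q]$ is replaced by $[v,s]$.
\end{enumerate}
The new parent edge leads directly to $z_0$, so a step consists of at
most two moves. If $\tilde a$ ends at $s$, then $a$ is now an edge and
the step is \emph{final}. Otherwise we name $p$ and $q$ so that
$\tilde a$ next crosses $[q,s]$. The new first triangle is $(v,s,q)$,
and we say that the step has \emph{pivot} $q$ and goes \emph{from $p$ to
$s$}. To \emph{comb} the pair along $a$ is to take steps for as long as
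possible. Edges that do not cross $a$ are never flipped.

\begin{lemma}\label{Ends}
Combing ends after finitely many steps. Any two pairs on the same
surface are joined by a sequence of moves.
\end{lemma}

\begin{proof}
Count the crossings of $a$ with all edges other than the first one that
it crosses. In a step that is not final, the edge covered by $[v,s]$
takes the place in this count of the edge covered by $[q,s]$. In the
triangle $(v,s,q)$, the initial segment of $\tilde a$ separates $[v,s]$
from $[v,q]$ and from $q$. So every lift of $a$ that crosses $[v,s]$
also crosses $[q,s]$, while $\tilde a$ crosses only $[q,s]$. Thus the
count decreases.

For the second claim, comb both pairs along all interior edges of some
$U_A$, and then make exchanges.
\end{proof}

\subsection{The braid loop as a sequence of moves}

Fix a binary tree $B$ with $N$ leaves and height $\lceil\log_2N\rceil$.

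\begin{lemma}\label{Lift}
There is a closed sequence of $O(n)$ moves, based at a pair with
triangulation $U_B$, whose loop in $\Gamma_N$ cobounds with the braid
loop an annulus with $O(n)$ cells of bounded length.
\end{lemma}

\begin{proof}
We first associate a pair $(T_A,Y_A)$ to each binary tree $A$. Glue
copies of $S_2$ in the pattern of the carets of $A$, and add a collar
$S_1$ outside. The standard trees of the pieces form a spanning tree
equivalent to the standard one. Collapse the left arc of the standard
tree in every copy of $S_2$. These arcs form disjoint paths, each
meeting the boundary in just one endpoint. So collapsing them changes
neither the surface nor the equivalence class of the tree. The remaining
arcs, directed toward $z_0$, are the parent edges of $Y_A$.

Triangulate each collapsed copy of $S_2$ in one fixed way that uses its
right arc, and triangulate the collar like the annuli of $U_A$. This
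gives $T_A$. If $A=E\Psi$, then $(T_A,Y_A)$ is obtained from
$(T_E,Y_E)$ by filling each hole with a piece that depends only on the
corresponding tree of $\Psi$. Any move on the surface of $E$ gives a
move on the filled surface.

With the notation of \eqref{Expand}, let $P_t$ be the preimage of
$(T_{A_t},Y_{A_t})$ under $\beta_t$. Its tree $Y$ has $\beta_Y=\beta_t$,
and $P_n=P_0$. Applying $\beta_{t-1}$ to $P_{t-1}$ and $P_t$ gives two
pairs that are obtained by filling holes with the same pieces. The first
comes from $(T_{E_t},Y_{E_t})$, and the second from the preimage of
$(T_{E'_t},Y_{E'_t})$ under $\sigma_t$. By Lemma \ref{Ends}, these are
joined by a sequence of moves that depends only on the $t$-th letter of
$w$. We get a closed sequence of $O(n)$ moves whose loop passes through
the $\beta_t$ at bounded intervals.

It remains to join $P_0$ to a pair with triangulation $U_B$ by $O(N)$
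moves, since we can then conjugate by that sequence. Let $A$ have left
and right subtrees $A'$ and $A''$. Then $(T_A,Y_A)$ is obtained by
filling the holes of $(T_E,Y_E)$, where $E$ is a single caret. A fixed
sequence of moves on $S_2$ takes the latter to $U_E$ with the standard
tree. After these moves, two loops at $z_0$ enclose copies of
$(T_{A'},Y_{A'})$ and $(T_{A''},Y_{A''})$. By induction, $O(N)$ moves
take $P_0$ to $U_{A_0}$ with the standard tree. Finally, $U_{A_0}$ and
$U_B$ differ only in a polygon with $N+1$ sides that contains no parent
edge, so they are joined by at most $2N$ flips.
\end{proof}

\subsection{The cost of combing}

Fix $a$ and $v$ as above. A \emph{run} is a maximal sequence of
consecutive steps with the same pivot. The final step is a run by
itself. Throughout a run with pivot $q$, the geodesic $[v,q]$ is a side
of the first triangle, and the third vertex advances toward $q$ along
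the circle at infinity.

Call a pivot $q$ \emph{spiral} if $q=g(v)$ for a deck transformation $g$
whose axis lies on the same side of $[v,q]$ as $\tilde a$. For such a
$q$, let $J_q$ be the open arc of the circle at infinity that the axis
separates from $v$. Fix a homeomorphism $\tau_q\colon J_q\to\mathbf R$
with $\tau_q(g(p))=\tau_q(p)+1$. None of this depends on a
triangulation.

\begin{lemma}\label{Spiral}
If a step with spiral pivot $q$ goes from $p$ to $s$, then $p$ and $s$
lie in $J_q$, and $0<\tau_q(s)-\tau_q(p)\le1$.
\end{lemma}

\begin{proof}
Suppose that $p$ is on the same side of the axis as $v$, and order that
arc of the circle in the direction of $g$. Since $q$ is spiral, $p$ is
not between $v$ and $q$. If $v<q<p$, then $[v,p]$ crosses its translate
$[q,g(p)]$. If $p<v<q$, then $[p,q]$ crosses its translate
$[g(p),g(q)]$. Neither can happen to a lift of an edge. So $p\in J_q$,
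and $s\in J_q$ for the same reason.

Advancing toward $q$ in $J_q$ means moving toward the attracting fixed
point of $g$, which increases $\tau_q$. Before the step,
$[q,g(p)]=g[v,p]$ is an edge at $q$ that comes after $[q,p]$, and
$[q,s]$ is the first such edge. Hence
$\tau_q(s)\le\tau_q(g(p))=\tau_q(p)+1$.
\end{proof}

The \emph{weight} of a step with spiral pivot is $\tau_q(s)-\tau_q(p)$.
All other steps have weight 0. The \emph{cost} $\kappa_a(T)$ is the
number of runs in the combing plus the total weight of the steps. It
does not depend on $Y$, and it is 0 if $a\in T$.

The next lemma shows that the cost bounds the distance traveled in
$\Gamma_N$. A \emph{sweep} is a sequence of consecutive steps in one run
during which no marked point has its parent edge changed twice.

\begin{lemma}\label{Sweeps}
(a) The combing of $(T,Y)$ can be divided into at most $\kappa_a(T)$
sweeps.

(b) Any two trees that occur during one sweep are at distance at most
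$3c$.
\end{lemma}

\begin{proof}
Consider a run with pivot $q$, and a step from $p$ that changes the
parent edge of $z_i$.

Suppose first that $q$ is not a lift of $z_0$. If $p$ lifts $z_i$, then
the new parent edge has no lift ending at $q$. If $q$ lifts $z_i$, then
the new parent edge is covered by $[v,q]$, which is a side of every
first triangle of the run and is not the side that is flipped. In either
case the edge does not change again during the run.

Now suppose that $q=g(v)$. Then $p$ lifts $z_i$, and the only lift of
the new parent edge that ends at $q$ is $g[v,p]=[q,g(p)]$. So if the
edge changes again during the run, the next change is in a step from
$g(p)$. If $q$ is not spiral, this cannot occur, because $p$ and $g(p)$
are then on opposite sides of $[v,q]$. If $q$ is spiral, the steps that
lead from $p$ to $g(p)$ have total weight 1. Divide each run into
sweeps, making each in turn as long as possible. Every sweep that is not
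the last of its run then has weight at least 1. This proves (a).

For (b), the case of the final step is Lemma \ref{Close}. Otherwise let
$z$ be the marked point covered by the pivot $q$, and let $\omega$ be
the edge covered by $[v,q]$. At most one step of the sweep changes the
parent edge of $z$ itself, and this step moves the tree by at most $c$.
So it suffices to show that $d(Y',Y'')\le c$ when $Y'$ is taken to $Y''$
by a part of the sweep that contains no such step.

Each flipped edge is adjacent to $\omega$ at $z$ when it is flipped, and
an edge of $Y'$ stays in the triangulation until it is changed. So the
changed edges are the first few edges of $Y'$ that one meets on turning
around $z$ from the $q$-end of $\omega$, on the side of $\tilde a$. They
are parent edges of children of $z$, and each is changed by sliding its
end along $\omega$ to $z_0$. Gather the ends of all these edges at a new
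vertex $u$ near $z$, and join $u$ to $z$ by a short edge. This gives a
tree equivalent to $Y'$. Now replace the short edge by an arc from $u$
to $z_0$ that runs alongside $\omega$. This arc meets the tree only in
its endpoints, since $\omega$ crosses no edge of $Y'$. The result is
equivalent to $Y''$, and Lemma \ref{Close} applies.
\end{proof}

We come to the estimate that does not depend on the number of holes.

\begin{lemma}\label{Neighbors}
Let $(T,Y)$ and $(T',Y')$ differ by a move, and comb both along $a$.
\begin{enumerate}
\item[(a)] The two combings can be traversed together, with one or both
taking a step at a time, so that the current trees are always at
distance at most $c$.
\item[(b)] The resulting pairs are equal or differ by a move of the same
kind.
\item[(c)] We have $|\kappa_a(T)-\kappa_a(T')|\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the move is an exchange at $z_i$, then the two combings make the same
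flips, and at each stage the trees differ at most in the parent edge of
$z_i$. All three claims follow.

Suppose then that $Y=Y'$, and that $T$ and $T'$ use the two diagonals of
a quadrilateral $Q$. Neither diagonal is in $Y$. We may assume that $a$
is not a common edge. We divide the two combings into \emph{rounds},
according to the following cases.

\emph{Case 1: $\tilde a$ starts into a lift of $Q$.} Then it crosses the
diagonal that does not end at $v$. One step takes the pair with that
diagonal to the other pair, and from then on the combings agree.

In the remaining cases $T$ and $T'$ have the same first triangle
$(v,p,q)$, and its image is not one of the triangles of $Q$. Both
combings begin by flipping $[p,q]$, with the same effect on $Y$.

\emph{Case 2: beyond $[p,q]$ is a triangle common to $T$ and $T'$.} Both
combings take the same step, and the results still differ by the flip in
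$Q$.

Otherwise a lift $(p,q,s,u)$ of $Q$ lies beyond $[p,q]$, with its
vertices listed in cyclic order. Together with the first triangle it
forms a pentagon whose interior embeds in $S_N$. Say that $T$ uses
$[p,s]$ and $T'$ uses $[q,u]$. After the first step no diagonal of the
pentagon is a parent edge, so further flips inside it do not change the
tree.

\emph{Case 3: $\tilde a$ leaves through $[s,u]$.} The combing of $T$
flips $[p,q]$ and $[p,s]$, and the combing of $T'$ flips $[p,q]$ and
$[q,u]$. Both arrive at the diagonals $[v,s]$ and $[v,u]$, and from then
on they agree.

\emph{Case 4: $\tilde a$ leaves through $[q,s]$ or ends at $s$.} The
combing of $T$ takes one step and arrives at the diagonals $[v,s]$ and
$[p,s]$. The combing of $T'$ takes two steps and arrives at $[v,s]$ and
$[v,u]$. The results differ by a flip of an edge that is not in the
tree. If $\tilde a$ does not end at $s$, then all three steps have pivot
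$q$. One combing goes from $p$ to $s$ and the other from $p$ to $u$ to
$s$, so the total weights are equal. The case in which $\tilde a$ leaves
through $[p,u]$ or ends at $u$ is symmetric.

We repeat this until the pairs are equal or both contain $a$. The trees
agree throughout, which gives (a) and (b). In every round but the last,
the two combings use a single common pivot and have the same total
weight. In the last round each takes at most two steps, and afterwards
the combings agree. Let $j$ be the number of runs before the last round
plus the number after it, which is the same for both. Each combing has
between $j-1$ and $j+2$ runs, and by Lemma \ref{Spiral} the total
weights differ by at most 2. This gives (c).
\end{proof}

\subsection{Contracting the loop}

\begin{proof}[Proof of Proposition \ref{Fill}]
Let $(T_t,Y_t)$, $0\le t\le m$, be the closed sequence from Lemma
\ref{Lift}, so that $m=O(n)$ and $T_0=U_B$. From now on we allow
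consecutive pairs to be equal.

Suppose that we comb every pair along the same arc $a$. By Lemma
\ref{Neighbors}(b), we get another such sequence. For each $t$, list the
trees at the ends of the sweeps given by Lemma \ref{Sweeps}(a).
Consecutive trees in a list are within $3c$ of each other. By Lemmas
\ref{Sweeps}(b) and \ref{Neighbors}(a), the lists for $t-1$ and $t$ can
be traversed together within distance $7c$. So by \tref{Ladder}, the old
and new loops in $\Gamma_N$ cobound an annulus with at most
\begin{equation}\label{OneArc}
m\bigl(2\max_t\kappa_a(T_t)+1\bigr)
\end{equation}
cells, each of length at most $28c$.

We do this for all interior edges of $U_B$. Go through the vertices $x$
of $B$ in order of depth. At $x$, comb along the loops of its two
children or, if $x$ is a leaf, along the two arcs of its annulus. These
arcs do not cross earlier ones. So when we begin on a given depth, the
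loop $a_x$ is an edge of every $T_t$ for every $x$ of that depth. Also,
$T_0$ never changes.

At that time, let $m_x$ be the number of moves in the sequence that flip
an edge inside $a_x$. The sum of the $m_x$ over the vertices of one
depth is at most $m$. Combing along an arc $a$ inside $a_x$ depends only
on the part of the triangulation inside $a_x$, and it changes only that
part. So it increases none of the numbers $m_{x'}$ of that depth. Since
$\kappa_a(T_0)=0$, Lemma \ref{Neighbors}(c) gives
$\kappa_a(T_t)\le5m_x$ for all $t$. The sum of \eqref{OneArc} over all
arcs is therefore at most
\[
\sum_x2m(10m_x+1)=O\bigl(m^2(1+\log N)+mN\bigr)=O(n^2\log n).
\]

Now every triangulation in the sequence is $U_B$. For $i=1,\dots,N$ in
turn, replace the parent edge of $z_i$ in every $Y_t$ by the one in
$Y_0$. Each replacement is an exchange or does nothing, and consecutive
pairs continue to differ by at most one exchange. So $mN$ more cells of
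length at most $4c$ make the loop constant.
\end{proof}

\section{The Dehn functions of $RV$ and $BV$}\label{MainSec}

We write $\delta_G$ for the Dehn function of a finite presentation of
$G$, and $\preceq$ for the usual comparison of Dehn functions.

\begin{thm}\label{RVThm}
The Dehn function of the ribbon Thompson group satisfies
\[
n^2\preceq\delta_{RV}(n)\preceq n^2(\log n)^3 .
\]
\end{thm}

\begin{proof}
Let $w$ be a word of length $n$ that represents the identity. By Lemma
\ref{NoSplits} and Proposition \ref{Fill}, its loop has $r$-area
$O(n^2\log n)$ in $\Gamma$ for a fixed $r$. Proposition \ref{Transfer}
gives the upper bound. The group contains $F$, and hence $\mathbf Z^2$,
so it is not hyperbolic. The Dehn function of a finitely presented group
that is not hyperbolic is at least quadratic \cite{bow}.
\end{proof}

For $BV$ the twists have to be eliminated. For adjacent intervals $I$
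and $J$, let $Q(I,J)$ be the product of the two crossings that take $I$
once around $J$. Let $t_I$ be the twist of $I$. With a suitable choice
of signs, we have the following relations in $RB_N$.
\begin{facts}{T}
\item\label{TUnion} $t_{I\cup J}=t_I\,t_J\,Q(I,J)$ if $J$ immediately
follows $I$.
\item\label{TCross} $t_I\,\gamma=\gamma\,t_{I'}$ if $I$ lies in one
block of the crossing $\gamma$ and is carried to $I'$.
\item\label{TComm} $t_I\,t_J=t_J\,t_I$ if $I$ and $J$ are disjoint.
\end{facts}
The retraction $RB_N\to B_N$ that forgets framings fixes the crossings.
By \tref{TUnion}, it takes $t_I$ to the word $D_I$ of $2(|I|-1)$
crossings defined by
\[
D_{\{i\}}=1,\qquad D_{[i,j]}=D_{[i,j-1]}\,Q([i,j-1],\{j\}).
\]

\begin{lemma}\label{Untwist}
For each $r$ there is an $r'$ with the following property. If every
$t_I$ is replaced by $D_I$ in a loop of length at most $r$ in
$\Gamma_N$, then the result has $r'$-area $O(N^2)$ in the Cayley graph
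of $B_N$ with respect to the crossings.
\end{lemma}

\begin{proof}
As in the proof of Proposition \ref{Transfer}, the loop is a cable of a
loop of the same length in $\Gamma_k$ for some $k\le3r+1$. There are
finitely many of the latter. Since $RB_k=\mathbf Z^k\rtimes B_k$, each
is a consequence of relations among crossings and of
\tref{TUnion}--\tref{TComm}. Cabling preserves each of these types. So
the given loop is a consequence of boundedly many relations, each of
which is either a relation of bounded length among crossings or one of
\tref{TUnion}--\tref{TComm}. It suffices to treat the last three.

For \tref{TCross}, we move the letters of $D_I$ across $\gamma$ one at a
time, using $O(N)$ cells of length 4. For \tref{TComm}, each letter of
$D_I$ commutes with each letter of $D_J$, and we use $O(N^2)$ cells of
length 4.

If $|J|=1$, then \tref{TUnion} becomes the definition of $D_{I\cup J}$.
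Otherwise write $J=J'\cup\{j\}$, where $j$ is the last strand. The
relation for $J$ follows from the relation for $J'$ and the single cell
\[
Q(I,J')\,Q(I\cup J',\{j\})=Q(J',\{j\})\,Q(I,J),
\]
both sides of which are cables of the full twist in $B_3$. So
\tref{TUnion} needs at most $N$ cells of length 8.
\end{proof}

\begin{thm}\label{BVThm}
The Dehn function of the braided Thompson group satisfies
\[
n^2\preceq\delta_{BV}(n)\preceq n^4(\log n)^3 .
\]
In particular, the finite presentations of $BV$ in \cite{brin2} satisfy
a polynomial isoperimetric inequality.
\end{thm}

\begin{proof}
Let $w$ be a word of length $n$ that represents the identity of $BV$.
Its braid loop uses only crossings. Take the diagram for that loop given
by Proposition \ref{Fill}, and replace every $t_I$ by $D_I$. The
boundary does not change, and by Lemma \ref{Untwist} each of the
$O(n^2\log n)$ cells can be filled with $O(n^2)$ cells of bounded length
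in $\Gamma^B$. With Lemma \ref{NoSplits}, this shows that the loop of
$w$ has $r$-area $O(n^4\log n)$ in $\Gamma^B$ for a fixed $r$.
Proposition \ref{Transfer} gives the upper bound, and the lower bound is
proved as in Theorem \ref{RVThm}.
\end{proof}

The entire difference between the two theorems comes from Lemma
\ref{Untwist}. We do not know whether the exponent for $BV$ is also 2,
or whether the logarithms can be removed for $RV$.

\end{document}
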